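\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newcommand{\qed}{\hfill\rule{2mm}{3mm}\medskip}
\newcommand{\mn}{\medskip\noindent}
\newcommand{\E}{{\sf E}}
\newcommand{\PP}{{\sf P}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\1}{{\bf 1}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\title{Negative association for urns and flows,\\ and a counterexample to a conjecture of Pemantle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that when independent, not necessarily identical, balls are dropped into urns, the loads of the urns are negatively associated given any interval constraints on the loads. This strengthens results of Kahn and Neiman and of Chan. It is a special case of a theorem on random integer flows with log-concave edge weights, for which we determine exactly which sets of edges always carry negatively associated flows. The proof uses a coupling along a single path and an extension of the Feder--Mihail theorem to nonhomogeneous measures.

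We also construct a Rayleigh measure on a Boolean cube that is not negatively associated. This disproves Pemantle's conjecture that conditional negative correlation implies negative association, even in its weak form with external fields.
\end{abstract}

\section{Introduction}\label{Intro}

In the {\em competing urns} model, ball $i\in[m]=\{1,\ldots,m\}$ lands in a random urn $\sigma(i)\in[n]$, and the $\sigma(i)$'s are independent. We do not assume that they have the same law. The {\em load} of urn $j$ is $B_j=|\sigma^{-1}(j)|$. We ask how much of the negative dependence among the loads survives when we are given partial information about them.

We need a few definitions; \cite{Pem} has the background. Let $X=(X_1,\ldots,X_n)$ be a random vector taking finitely many values in $\Z^n$. It is {\em negatively associated} (NA) if $\Cov(f(X),g(X))\le0$ whenever $f,g$ are increasing functions depending on disjoint sets of coordinates. It has {\em negative correlations} (NC) if $\{X_i\ge s\}$ and $\{X_j\ge t\}$ are negatively correlated for all $i\ne j$ and all $s,t$. (Words such as ``increasing'' and ``negatively'' have their weak meanings.) It is {\em CNA} or {\em CNC} if the corresponding property holds after any conditioning on the values of some coordinates. A measure $\mu$ on $\{0,1\}^n$ is {\em Rayleigh} if it is NC under every {\em external field}, that is, after reweighting by $\prod W_i^{x_i}$ for any $W\in[0,\infty)^n$. Rayleigh measures are CNC.

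A {\em box} is a product of intervals. A function $\phi:\Z\to[0,\infty)$ is {\em log-concave} if its support is a nonempty interval and $\phi(k)^2\ge\phi(k-1)\phi(k+1)$ for all $k$. All conditioning events and normalizing constants are assumed to have positive weight.

\medskip
Dubhashi and Ranjan \cite{DR} showed that the loads are NA. Kahn and Neiman \cite{KN} proved that, for identical balls, the threshold indicators $\1_{\{B_j\ge t_j\}}$ are CNA. They proved the same for {\em interval urn measures}, in which one cuts the range of each $B_j$ into intervals and records the interval containing $B_j$, and they asked about nonidentical balls \cite[Question 13]{KN}. Chan \cite{Chan} proved CNA for nonidentical balls in two cases: the occupation indicators $\1_{\{B_j\ge1\}}$, and the loads themselves. Our first result contains all of these.

\begin{thm}\label{Urn}
For any independent balls and any log-concave $\phi_1,\ldots,\phi_n$, the loads are NA under the measure proportional to $\Pr(\sigma)\prod_j\phi_j(B_j)$. In particular, $(B_1,\ldots,B_n)$ is NA given that it lies in any specified box, and all threshold and interval urn measures are CNA.
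\end{thm}
The conclusion for boxes is stronger than CNA, because the two increasing functions may depend on the very urns that have been constrained. (For identical balls it can be deduced from \cite{JP}, since the loads are then independent Poisson variables conditioned on their sum.)

\medskip
Theorem \ref{Urn} is really about flows. Let $D=(V,E)$ be a finite loopless digraph, with parallel edges allowed. A {\em network} is $D$ together with a finitely supported log-concave weight $\phi_e$ for each edge. For $\eta\in\Z^E$, let $\partial\eta(v)$ be the flow out of $v$ minus the flow into $v$. For $b\in\Z^V$ put
\[
Z(b)=\sum_{\partial\eta=b}\ \prod_{e}\phi_e(\eta_e).
\]
If $Z(b)>0$ we call $b$ {\em feasible}. The {\em random $b$-flow} is then a solution of $\partial\eta=b$ chosen with probability $\prod\phi_e(\eta_e)/Z(b)$. Paths and cycles have no repeated vertices and may traverse edges forward or backward.

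\begin{thm}\label{Flow}
For $F\subseteq E$ the following are equivalent.

\mn
{\rm (a)} For every choice of weights and every feasible $b$, the random $b$-flow restricted to $F$ is NA.

\mn
{\rm (b)} No cycle traverses two edges of $F$ in the same sense (both forward or both backward).
\end{thm}
For example, (b) holds when the edges of $F$ have a common head. Besides Theorem \ref{Urn}, this allows nested constraints and settles Question 16 of \cite{KN}; see Corollary \ref{Lam}.

There are two ingredients in the proof. For the first, write $\delta_v$ for the unit vector at $v$. For a path or cycle $P$, let $\chi_P\in\Z^E$ be $1$ on the forward edges of $P$, $-1$ on its backward edges, and $0$ elsewhere.

\begin{thm}\label{Path}
Let $s\ne t$, and let $b$ and $b'=b+\delta_s-\delta_t$ be feasible. The random $b$-flow $\eta$ and the random $b'$-flow $\eta'$ can be coupled so that $\eta'-\eta=\chi_P$ for some (random) path $P$ from $s$ to $t$.
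\end{thm}
Theorems \ref{Flow} and \ref{Path} are probabilistic counterparts of results on minimum cost flows by Gale and Politof \cite{GP} and Granot and Veinott \cite{GV}. The method of revealing one edge at a time while following a single discrepancy is taken from the work of Chen and Gu \cite{CG} on Holant measures, whose edges are binary.

The second ingredient extends the theorem of Feder and Mihail \cite{FM} that CNC implies CNA for measures on $\{0,1\}^n$ with $|X|:=\sum X_i$ constant.

\begin{thm}\label{FM}
Let $X$ take finitely many values in $\Z^n$. Suppose that, given any box,

\mn
{\rm (i)} $X$ is NC, and

\mn
{\rm (ii)} each event $\{X_i\ge t\}$ is positively correlated with $|X|$.

\mn
Then $X$ is NA given any box.
\end{thm}
For binary variables, (ii) says that switching one variable from $0$ to $1$ lowers the expected sum of the others by at most $1$. In particular, the stochastic covering property of Pemantle and Peres \cite{PP} implies CNA.

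\medskip
One would most like to drop (ii). For binary variables this is a well-known conjecture of Pemantle \cite[Conjectures 2 and 3]{Pem}. Its strong version says that CNC implies NA, and its weak version that Rayleigh measures are NA. (Pemantle's name for Rayleigh is h-NLC+; see \cite{BBL} for the equivalence.) The conjecture was a motivation for the question of Kahn and Neiman, who proposed an intermediate version \cite[Conjecture 15]{KN}, and it is listed as open in \cite{Chan}. All of these versions are false.

\begin{thm}\label{Ex}
For every sufficiently large $k$ there is a Rayleigh measure of full support on $\{0,1\}^{3k+1}$ under which the last coordinate is strictly positively correlated with an increasing event determined by the others.
\end{thm}
The closest earlier example that we know is due to Su and Hu \cite{SH}, who found a measure on $\{0,1,2\}^4$ with negative regression dependence but without NA. That example is not binary and does not involve external fields.

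\medskip
In Section \ref{Setup} we prove Theorem \ref{FM} and reduce Theorems \ref{Urn} and \ref{Flow} to Theorem \ref{Path}, which is proved in Section \ref{Coupling}. Section \ref{Counter}, which can be read independently, proves Theorem \ref{Ex}. Section \ref{Remarks} gives one more consequence and some open problems.

\mn
{\bf Some notation.}
Inside a variance or covariance, an event stands for its indicator. We put $\xi_{ij}=\1_{\{\sigma(i)=j\}}$, call $(i,j)$ a {\em cell}, and write $\xi(T)=\sum_{(i,j)\in T}\xi_{ij}$ for a set $T$ of cells.

\section{Setting up}\label{Setup}

{\em Proof of Theorem} \ref{FM}.
Call $\{X_i\ge t\}$ a {\em cut} in coordinate $i$, and call it {\em proper} if its probability is neither $0$ nor $1$. Up to an additive constant, $X_i$ is almost surely the sum of the indicators of its proper cuts. (Cuts are indexed by the pairs $(i,t)$, so an event may be counted more than once.) For a proper cut $U$ and any $f,g$,
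\begin{equation}\label{split}
\Cov(f,g)=\E\Cov(f,g\mid\1_U)+\frac{\Cov(f,U)\Cov(g,U)}{\Var(U)}.
\end{equation}
Conditioning on $U$ or on its complement preserves our hypotheses and shrinks the support of $X$. We prove three statements, each by induction on the size of the support. Throughout, $f$ and $g$ are increasing functions of $X$.

\mn
{\em Step 1: $\Cov(f,|X|)\ge0$.}
We may assume there is a proper cut. Let $\lambda$ be the maximum of $\Cov(f,U)/\Var(U)$ over proper cuts, and let $U$ attain it. By (\ref{split}) and induction,
\[
\Cov(f,|X|)\ge\lambda\Cov(|X|,U).
\]
If $\lambda\ge0$, then (ii) finishes the proof. Suppose $\lambda<0$. With $U'$ ranging over proper cuts,
\[
\lambda\sum_{U'}\Cov(U',U)\le\Cov(f,|X|)=\sum_{U'}\Cov(f,U')\le\lambda\sum_{U'}\Var(U'),
\]
so $\sum\Var(U')\le\sum\Cov(U',U)$. On the other hand,
\[
\Cov(U',U)=\Var(U')\,[\Pr(U\mid U')-\Pr(U\mid\overline{U'})]\le\Var(U'),
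\]
with equality only if $U'=U$ almost surely. Thus all proper cuts coincide with $U$. Then $X$ takes just two values, which are comparable, the larger one being taken on $U$. This gives $\Cov(f,U)\ge0$, contradicting $\lambda<0$.

\mn
{\em Step 2: if $f$ does not depend on $X_j$, then $\E[f\mid X_j=s]$ is decreasing in $s$.}
After conditioning on a box, we may assume that $X_j$ takes just two values $s<s'$. Write $\PP,\E$ and $\PP',\E'$ for probability and expectation given $X_j=s$ and $X_j=s'$ respectively. By (i), $\PP'(U)\le\PP(U)$ for every cut $U$ in a coordinate other than $j$.

If $X$ equals a constant $x$ under $\PP$, it follows that $X_i\le x_i$ for all $i\ne j$ under $\PP'$, and we are done. Otherwise Step 1, applied to $\PP$, gives a cut $U$ that is proper for $\PP$ and satisfies $\E[f\mid U]\ge\E[f\mid\overline U]$. This cut is not in coordinate $j$. Applying the induction hypothesis given $U$ and given $\overline U$, we get
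\[
\E'f\le\PP'(U)\,\E[f\mid U]+\PP'(\overline U)\,\E[f\mid\overline U]\le\E f.
\]

\mn
{\em Step 3: if $f$ and $g$ depend on disjoint sets $I$ and $J$ of coordinates, then $\Cov(f,g)\le0$.}
By Step 2, $\Cov(f,X_j)\le0$ for $j\notin I$. So Step 1 gives $\sum_{i\in I}\Cov(f,X_i)\ge0$. Unless $f$ is almost surely constant, there is therefore a proper cut $U$, in a coordinate from $I$, with $\Cov(f,U)\ge0$. Step 2 gives $\Cov(g,U)\le0$. Now use (\ref{split}) and induction.\qed

We will use the standard {\em flow decomposition} theorem. It says that any $\zeta\in\Z^E$ is a sum of vectors $\chi_P$ whose nonzero entries agree in sign with those of $\zeta$, where each $P$ is a cycle or a path from a vertex with $\partial\zeta>0$ to one with $\partial\zeta<0$. Since the supports of the $\phi_e$'s are intervals, if $\eta$ and $\eta+\zeta$ have positive weight, then so does $\eta$ plus any subsum of the decomposition.

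\mn
{\em Proof of Theorem} \ref{Flow}, {\em given Theorem} \ref{Path}.
Suppose a cycle $C$ violates (b). Take $b=0$ and let $\phi_e$ be the indicator of $\{0,\chi_C(e)\}$. The random flow is uniform on $\{0,\chi_C\}$, so two of its coordinates in $F$ are equal and nonconstant, and (a) fails.

Now assume (b). Conditioning on a box multiplies the weights by indicators of intervals, which gives another network. So it is enough to check (i) and (ii) of Theorem \ref{FM} for $(\eta_e)_{e\in F}$ with no conditioning.

Let $e\in F$ go from $u$ to $v$. By flow decomposition, the possible values of $\eta_e$ form an interval. Given $\eta_e=k$, the rest of $\eta$ is the random $(b-k\delta_u+k\delta_v)$-flow on $D-e$. By Theorem \ref{Path}, the laws of $\eta$ given $\eta_e=k$ and given $\eta_e=k+1$ can be coupled so that the difference is $\chi_C$, where $C$ is a cycle traversing $e$ forward. By (b), $C$ contains at most one other edge of $F$, and traverses it backward. Hence $\eta_{e'}$ is stochastically decreasing in $\eta_e$ for each $e'\in F\setminus\{e\}$, while $\sum_{e'\in F}\eta_{e'}$ is stochastically increasing in $\eta_e$. These statements imply (i) and (ii).\qed

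A family of sets is {\em laminar} if any two of its members are disjoint or nested.

\begin{cor}\label{Lam}
Let $\cal L$ be a laminar family of nonempty sets of cells whose maximal members $T_1,\ldots,T_s$ partition $[m]\times[n]$, and let $\phi_T$ be log-concave for each $T\in\cal L$. Then $\xi(T_1),\ldots,\xi(T_s)$ are NA under the measure proportional to $\Pr(\sigma)\prod_{T\in\cal L}\phi_T(\xi(T))$.
\end{cor}
{\em Proof.}
Take as vertices the balls, the members of $\cal L$, and a root. For each cell $(i,j)$, add an edge from ball $i$ to the smallest member of $\cal L$ containing $(i,j)$. Its weight is $1$ at $0$, is $\Pr(\sigma(i)=j)$ at $1$, and vanishes elsewhere. From each $T\in\cal L$, add an edge to the smallest member properly containing $T$, or to the root if $T$ is maximal. Its weight is $\phi_T$ restricted to $\{0,\ldots,m\}$.

Let $b$ be $1$ at each ball, $-m$ at the root, and $0$ elsewhere. The random $b$-flow is then the measure in the statement, with $\xi(T)$ the flow on the edge leaving $T$. Apply Theorem \ref{Flow} to the edges entering the root.\qed

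Theorem \ref{Urn} is the case ${\cal L}=\{[m]\times\{j\}:j\in[n]\}$. For its last assertion, note that threshold and interval variables are increasing functions of single loads, and that fixing some of them confines the loads to a box.

Question 16 of \cite{KN} concerns a partition $T_0\cup\cdots\cup T_s$ of the cells, and asks whether the $\xi_{ij}$'s are NA given interval constraints on $\xi(T_1),\ldots,\xi(T_s)$. If all cells are meant, the answer is no: with two balls and two urns, each urn required to hold one ball, we have $\xi_{11}=\xi_{22}$. If the cells of $T_0$ are meant, the answer is yes. Indeed, splitting $T_0$ into singletons in Corollary \ref{Lam} shows that these $\xi_{ij}$'s, together with $\xi(T_1),\ldots,\xi(T_s)$, are NA.

\section{A coupling for flows}\label{Coupling}

We may reverse any edge $e$, at the cost of replacing $\eta_e$ by $-\eta_e$ and $\phi_e(k)$ by $\phi_e(-k)$. So in the setting of Theorem \ref{Path} we assume that all edges at $s$ leave $s$ and all edges at $t$ enter $t$.

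\begin{lemma}\label{Mono}
There is a coupling in which $\eta'_e\ge\eta_e$ for all edges $e$ at $t$. There is also a coupling in which $\eta'_e\ge\eta_e$ for all edges $e$ at $s$.
\end{lemma}
{\em Proof.}
The second statement is the first with $(s,b)$ and $(t,b')$ interchanged and all edges reversed, so we prove the first. Call an edge {\em wide} if the support of its weight has at least three points. We use induction on the number $w$ of wide edges and, for fixed $w$, on $|E|$.

\mn
{\em Claim 1.} Let $Y$ be the partition function (the function $Z$) of a network with fewer than $w$ wide edges. Let $x,y,z$ be vertices with $x\notin\{y,z\}$, and put $p=\delta_x-\delta_y$ and $q=\delta_x-\delta_z$. Then for every integer vector $c$ and integer $r\ge1$,
\begin{equation}\label{rh}
Y(c)\,Y(c+p+rq)\le Y(c+p)\,Y(c+rq).
\end{equation}

We may assume that the left side is positive. For $r=1$, add an edge from $x$ to $z$ with weight $\1_{\{0,1\}}$. This edge is not wide, so the lemma holds for the new network. In the random $(c+q)$-flow and the random $(c+q+p)$-flow, the new edge carries a unit with probabilities
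\[
\frac{Y(c)}{Y(c)+Y(c+q)}\qquad\text{and}\qquad\frac{Y(c+p)}{Y(c+p)+Y(c+p+q)}
\]
respectively. By the lemma the first of these is at most the second, which is (\ref{rh}).

For general $r$, take a $c$-flow and a $(c+p+rq)$-flow of positive weight. Their difference decomposes into one path from $x$ to $y$, $r$ paths from $x$ to $z$, and cycles. Hence $Y(c+iq)$ and $Y(c+p+iq)$ are positive for $0\le i\le r$. By the case $r=1$, the ratio $Y(c+p+iq)/Y(c+iq)$ is decreasing in $i$, and the claim follows. (For urns, inequalities of this type appear in \cite[Theorem 4]{KN}.)

\mn
{\em Claim 2.} For some edge $e$ at $s$, the variables $\eta_e$ and $\eta'_e$ can be coupled so that $\eta'_e-\eta_e\in\{0,1\}$.

The differences $\E\eta'_e-\E\eta_e$ over the edges at $s$ sum to $1$, so one of them is positive. If no edge at $s$ is wide, that edge will do.

Otherwise let $e$ be a wide edge from $s$ to some $u$. Let $Y$ be the partition function of $D-e$, and put
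\[
\alpha_k=Y(b-k\delta_s+k\delta_u),\qquad\beta_k=Y(b'-k\delta_s+k\delta_u).
\]
The laws of $\eta_e$ and $\eta'_e$ are proportional to $\phi_e(k)\alpha_k$ and $\phi_e(k)\beta_k$. We assert that for $k<l$,
\begin{equation}\label{lr}
\alpha_l\beta_k\le\alpha_k\beta_l\qquad\text{and}\qquad\alpha_k\beta_{l+1}\le\alpha_l\beta_{k+1}.
\end{equation}
The first inequality is (\ref{rh}) with $(x,y,z)=(s,t,u)$, $c=b-l\delta_s+l\delta_u$ and $r=l-k$. The second is an equality if $u=t$, since then $\beta_{k+1}=\alpha_k$ for all $k$. If $u\ne t$, it is (\ref{rh}) with $(x,y,z)=(u,t,s)$, $c=b-k\delta_s+k\delta_u$ and $r=l-k$.

Log-concavity gives $\phi_e(k)\phi_e(l+1)\le\phi_e(l)\phi_e(k+1)$. With (\ref{lr}), this shows that $\eta'_e-1\preceq\eta_e\preceq\eta'_e$ in the likelihood ratio order, and hence in the stochastic order. The quantile coupling satisfies both inequalities at once, which proves the claim.

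\medskip
Now couple the flows on $e$ as in Claim 2, and let $u$ be the head of $e$. Given these two values, what remains of $\eta$ and $\eta'$ are a random $c$-flow and a random $c'$-flow on $D-e$. Here $c'-c=\delta_s-\delta_t$ if $\eta'_e=\eta_e$, and $c'-c=\delta_u-\delta_t$ otherwise. If $c'=c$, we make the two remainders equal. If not, we couple them using the induction hypothesis. In every case $\eta'\ge\eta$ on all edges at $t$.\qed

\noindent
{\em Proof of Theorem} \ref{Path}.
We use induction on $|V|$. By Lemma \ref{Mono}, we can couple the restrictions of $\eta$ and $\eta'$ to the edges at $s$ so that $\eta'\ge\eta$ there. Their totals differ by $1$, so they differ on exactly one edge, say from $s$ to $u$, and by exactly $1$. Given these restrictions, the remainders are a random $c$-flow and a random $c'$-flow on $D-s$, with $c'-c=\delta_u-\delta_t$. If $u=t$, make them equal. Otherwise, by induction, couple them to differ along a path from $u$ to $t$ in $D-s$.\qed

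\section{A counterexample}\label{Counter}

The variables for Theorem \ref{Ex} are $k$ {\em triples} $(x_{j1},x_{j2},x_{j3})$, $j\in[k]$, and one further bit $y$. Put
\[
u_j=x_{j1}+x_{j2}+x_{j3},\qquad M=|\{j:u_j=0\}|,\qquad N=\sum_j(u_j-1)_+,\qquad\rho=N/k\in[0,2].
\]
The increasing event will be $\{M=0\}$, that no triple is empty.

Here is the idea. We arrange that the presence of an empty triple raises the mean of $N$ by a large constant, and that large $N$ discourages $y=1$. This makes $y$ positively correlated with $\{M=0\}$, but also with each event $\{u_j\ge1\}$, which a Rayleigh measure cannot allow. We repair the latter by encouraging $y=1$ when $M\ge2$. When empty triples are rare, $\{M\ge2\}$ is about twice as likely given $\{u_j=0\}$ as given $\{M\ge1\}$. This factor of two leaves room to repair each single triple while keeping the correlation with $\{M=0\}$.

\mn
{\bf The measure.}
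For $w\in(0,\infty)^3$ with elementary symmetric functions $e_1,e_2,e_3$, let $A(w)=e_1+e_2+e_3$. Let $v$ take the values $0,1,2$ with probabilities $e_1/A$, $e_2/A$, $e_3/A$, and let $c(w)=\Var(v)$. Thus $v+1$ is the sum of three independent bits with odds $w_1,w_2,w_3$, conditioned to be nonzero. Since $e_2\le e_1^2$ and $e_3\le e_1e_2$,
\begin{equation}\label{mean}
\E v\le A(w).
\end{equation}

Set $c_0=0.52$ and
\[
\beta=\sup_w A(w)\,(c(w)-c_0).
\]
Then $\beta>0$, because $c(2,2,2)=90/169>c_0$. Also $\beta<\infty$. Indeed $c\le1$ always, and if $A(w)\to\infty$ then along a subsequence one of the three bits tends to the constant $1$, so that $\limsup c(w)\le1/2<c_0$.

Fix $w^*$ such that $A^*=A(w^*)$ and $c^*=c(w^*)$ satisfy $A^*(c^*-c_0)\ge0.9\beta$. Define the following constants and functions on $[0,2]$, none of which depends on $k$:
\[
\Lambda=\frac{20A^*}{\beta},\qquad G(\rho)=e^{-\Lambda^2\rho^2/2},\qquad\omega(\rho)=\tfrac12e^{-\Lambda\rho},\qquad\theta=\tfrac12\omega(2),
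\]
\[
\gamma=\Lambda c_0+1,\qquad\kappa(\rho)=\frac{\Lambda\beta}{\theta}\cdot\frac{11+\rho}{10}.
\]
Let $g_0=G\omega$ and $g_r=G$ for $r\ge1$, and let
\[
h_r(\rho)=-k\rho+\gamma\1_{\{r\ge1\}}+\kappa(\rho)\1_{\{r\ge2\}}.
\]
Writing $h=h(x)=h_M(\rho)$, we define
\begin{equation}\label{mu}
\nu(x)\propto(\theta/k)^M g_M(\rho)\prod_{j,a}(w^*_a)^{x_{ja}},\qquad\mu(x,y)\propto\nu(x)\,(1+k^{-2}h(x))^y.
\end{equation}
Since $h=O(k)$, the measure $\mu$ has full support for large $k$. Theorem \ref{Ex} follows from Lemmas \ref{NotNA} and \ref{Ray} below.

\mn
{\bf Estimates.}
Let $J$ be a set of at least $k-2$ triples, and let $w_j\in(0,\infty)^3$ be arbitrary for $j\in J$. Let $\PP$, with expectation $\E$, be the measure under which these triples are independent, triple $j$ having weight $\theta/k$ if it is empty and $\prod_a w_{ja}^{x_{ja}}$ otherwise. Under $\PP$, the variables $M$, $N$ and $\rho=N/k$ count only the triples in $J$. {\em All $O(\cdot)$ and $o(\cdot)$ terms below refer to $k\to\infty$ and are uniform in the $w_j$'s.}

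Triple $j$ is empty with odds $z_j=\theta/(kA(w_j))$. Let $v_j$ be a copy of $v$ with parameter $w_j$, these being independent of each other and of the set of empty triples. Then we may write $N=N^*-R$, where $N^*=\sum_{j\in J}v_j$ and $R$ is the sum of $v_j$ over the empty triples. Put
\[
\bar\rho=\E N^*/k,\qquad\bar c=\Var(N^*)/k,\qquad\Delta=N-k\bar\rho,\qquad S=\sum_{j\in J}z_j,\qquad p=\PP(M=0).
\]
Note that $S$ may be arbitrarily large. We have
\begin{equation}\label{basic}
\PP(M=1)=pS,\qquad1-p\le S,\qquad\E R\le\theta,\qquad\bar c\le c_0+\beta S/\theta.
\end{equation}
The third relation follows from (\ref{mean}), and the fourth from the definition of $\beta$.

\begin{lemma}\label{Est}
Let $\cal E$ be the sure event or one of $\{M=0\}$, $\{M=1\}$, $\{M\ge1\}$. Then $\E[R\mid{\cal E}]\le3$ and $\E[\Delta^2\mid{\cal E}]=O(k)$. In particular $\E[\,|\rho-\bar\rho|\mid{\cal E}]=o(1)$. Moreover, for any fixed smooth $F$ on $[0,2]$,
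\begin{equation}\label{est}
\E[\Delta F(\rho)\mid{\cal E}]=\bar c\,F'(\bar\rho)-F(\bar\rho)\,\E[R\mid{\cal E}]+o(1).
\end{equation}
\end{lemma}
{\em Proof.}
The summands of $R$ are independent and lie in $[0,2]$, so $\E R^2\le2\E R+(\E R)^2=O(1)$. If $M\le1$ then $R\le2$. Given that a specified triple is the first empty one, $R$ is stochastically at most $2$ plus an unconditioned copy of $R$. So in all cases $\E[R\mid{\cal E}]\le3$ and $\E[R^2\mid{\cal E}]=O(1)$. Since $R\le2k$, also $\E[R^3\mid{\cal E}]=O(k)$.

The variable $N^*$ is a sum of at most $k$ bounded independent variables, and is independent of $\cal E$. Hence
\[
\E[\Delta\mid{\cal E}]=-\E[R\mid{\cal E}],\qquad\E[\Delta^2\mid{\cal E}]=k\bar c+O(k^{1/2}),\qquad\E[|\Delta|^3\mid{\cal E}]=O(k^{3/2}).
\]
Now substitute $F(\rho)=F(\bar\rho)+F'(\bar\rho)\Delta/k+O(\Delta^2/k^2)$.\qed

\begin{lemma}\label{NotNA}
For large $k$, the events $\{y=1\}$ and $\{M=0\}$ are strictly positively correlated under $\mu$.
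\end{lemma}
{\em Proof.}
Given any event $\cal A$ determined by $x$, the odds of $y=1$ are $1+k^{-2}\E_\nu[h\mid{\cal A}]$. So we must show that $\E_\nu[h\mid M=0]>\E_\nu[h\mid M\ge1]$.

Take $J=[k]$ and $w_j=w^*$ for all $j$. Then $\nu$ is $\PP$ reweighted by $g_M(\rho)$, and we have $\bar c=c^*$ and $S=\theta/A^*$. By Lemma \ref{Est},
\begin{align*}
\E_\nu[\Delta\mid M=0]&=c^*\big((\log G)'(\bar\rho)-\Lambda\big)+o(1),\\
\E_\nu[\Delta\mid M\ge1]&\ge c^*(\log G)'(\bar\rho)-3+o(1).
\end{align*}
Next, $\PP(M=r)$ is $p$ times the $r$th elementary symmetric function of the $z_j$'s. So $\PP(M=r+1)\le S\,\PP(M=r)/(r+1)$, which gives $\PP(M\ge2\mid M\ge1)\le S/2$. By Lemma \ref{Est}, the same bound holds under $\nu$ up to $o(1)$. Since $\kappa\le1.3\Lambda\beta/\theta$, we conclude that
\begin{align*}
\E_\nu[h\mid M=0]-\E_\nu[h\mid M\ge1]&\ge\Lambda c^*-3-\gamma-0.65\,\Lambda\beta/A^*+o(1)\\
&=\Lambda(c^*-c_0)-17+o(1).
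\end{align*}
This is positive for large $k$, because $\Lambda(c^*-c_0)\ge18$.\qed

\begin{lemma}\label{Ray}
For large $k$, the measure $\mu$ is Rayleigh.
\end{lemma}
{\em Proof.}
By continuity it is enough to consider strictly positive external fields. Such a field replaces $w^*$ in triple $j$ by an arbitrary $w_j\in(0,\infty)^3$, and contributes a factor $W^y$. We use twice the elementary fact that, for three independent bits, the probability that a given bit is $1$, conditioned on the sum of the bits, increases with the sum.

\mn
{\em Pairs not involving $y$.}
Summing out $y$ replaces $g_r$ in (\ref{mu}) by
\[
f_r=g_r\,(1+\tau h_r),\qquad\text{where }\ \tau=k^{-2}\,W/(1+W).
\]
The difference $f_r-g_r$ and its first two derivatives are $O(1/k)$. Also $f_2-f_1=\tau G\kappa$, and $f_r=f_2$ for $r\ge2$.

Let $J$ consist of all triples except the one or two that contain our pair. For real $s\in[0,2(k-|J|)]$ and $i\in\{0,1,2\}$, put
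\[
\Psi_i(s)=\E f_{M+i}(\rho+s/k).
\]
These functions are bounded above and below by positive constants. We claim that for large $k$:

\mn
(a) $\log\Psi_0$ is concave;

\mn
(b) $\Psi_0/\Psi_1$ is decreasing;

\mn
(c) $\Psi_0(0)\Psi_2(0)\le\Psi_1(0)^2$.

\medskip
For (a), let $\bar g=G\cdot(p\omega+1-p)$. By Lemma \ref{Est}, $k^i\Psi_0^{(i)}(s)=\bar g^{(i)}(\bar\rho)+o(1)$ for $i=0,1,2$. The second derivative of $\log(p\omega+1-p)$ is $\Lambda^2\pi(1-\pi)$, where $\pi=p\omega/(p\omega+1-p)$. Hence
\[
k^2(\log\Psi_0)''(s)\le-\Lambda^2+\Lambda^2/4+o(1)<0.
\]

For (b), write
\[
\Psi_1(s)-\Psi_0(s)=p\,\E[(f_1-f_0)(\rho+s/k)\mid M=0]+pS\tau\,\E[(G\kappa)(\rho+s/k)\mid M=1].
\]
Both terms on the right are positive. By Lemma \ref{Est}, $k$ times their logarithmic derivatives in $s$ are, up to $o(1)$, the values at $\bar\rho$ of
\[
\frac{G'}{G}+\frac{\Lambda\omega}{1-\omega}\qquad\text{and}\qquad\frac{G'}{G}+\frac{\kappa'}{\kappa}.
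\]
On the other hand, $k(\log\Psi_1)'(s)=(G'/G)(\bar\rho)+o(1)$. Since $\Lambda\omega/(1-\omega)$ and $\kappa'/\kappa$ are bounded below by positive constants, each of the two terms divided by $\Psi_1$ is increasing. This proves (b).

For (c), note that $f_1-f_0=G(1-\omega)+O(1/k)\ge f_2-f_1\ge0$ for large $k$. So $f_r$ is concave in $r$, whence $\Psi_0+\Psi_2\le2\Psi_1$, and (c) follows.

\medskip
Suppose our two variables lie in different triples, say $1$ and $2$. The law of these six bits is a product measure reweighted by
\[
\Gamma(u_1,u_2)=(\theta/k)^i\,\Psi_i\big((u_1-1)_++(u_2-1)_+\big),
\]
where $i$ is the number of zeros among $u_1,u_2$. We have
\[
\Gamma(a,b)\,\Gamma(a+1,b+1)\le\Gamma(a+1,b)\,\Gamma(a,b+1)\qquad(0\le a,b\le2),
\]
by (a), (b) or (c) according as none, one or both of $a,b$ are zero. So $u_2$ is stochastically decreasing in $u_1$. Given $(u_1,u_2)$, our two variables are independent, with means that are increasing functions of $u_1$ and $u_2$ respectively. Hence they are negatively correlated.

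Suppose instead that both lie in triple $1$. The law of this triple is a product measure reweighted by $\Gamma_{u_1}$, where
\[
(\Gamma_0,\Gamma_1,\Gamma_2,\Gamma_3)=\big((\theta/k)\Psi_1(0),\ \Psi_0(0),\ \Psi_0(1),\ \Psi_0(2)\big).
\]
This sequence is log-concave, by (a) and because $\Gamma_0=O(1/k)$. Therefore, for any $w>0$,
\[
(\Gamma_0+w\Gamma_1)(\Gamma_2+w\Gamma_3)\le(\Gamma_1+w\Gamma_2)^2.
\]
With $w$ the field on the third bit, this is the required negative correlation.

\mn
{\em Pairs involving $y$.}
We may assume that the other variable lies in triple $1$, and we take $J=[k]\setminus\{1\}$. Let $H(u)$ be the expectation of $h$ given $u_1=u$, under $\nu$ with the external field imposed. Given the three bits of triple $1$, the odds of $y=1$ are $W(1+k^{-2}H(u_1))$. So it is enough to show that
\[
H(0)\ge H(1)\ge H(2)\ge H(3).
\]

For $u\ge1$ we have $H(u)=K(u-1)$, where
\[
K(s)=\frac{\E[(g_Mh_M)(\rho+s/k)]}{\E[g_M(\rho+s/k)]}\qquad(0\le s\le2).
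\]
Differentiating gives
\[
K'(s)=-1+O(1/k)+k^{-1}\Cov(h_M,\,g_M'/g_M).
\]
The covariance here is taken under $\PP$ reweighted by $g_M(\rho+s/k)$, a measure of bounded density with respect to $\PP$. Since $g'_M/g_M$ is bounded and $h_M=-N+O(1)$, Lemma \ref{Est} shows that the covariance is $O(k^{1/2})$. Thus $K'<0$ for large $k$.

It remains to compare $H(0)$ and $H(1)$. Let $\langle\cdot\rangle$ and $\Cov$ now refer to $\PP$ reweighted by $G(\rho)$, and put
\[
\chi=(1-\omega(\rho))\1_{\{M=0\}},\qquad\tilde h=h_{M+1}(\rho)=-N+\gamma+\kappa(\rho)\1_{\{M\ge1\}}.
\]
Then $H(0)=\langle\tilde h\rangle$ and $H(1)=\langle h_M(1-\chi)\rangle/\langle1-\chi\rangle$. Also $h_M=\tilde h-\gamma\1_{\{M=0\}}-\kappa\1_{\{M=1\}}$. It follows that
\begin{equation}\label{key}
\langle1-\chi\rangle\,(H(0)-H(1))=\gamma\langle\omega\1_{\{M=0\}}\rangle+\langle\kappa\1_{\{M=1\}}\rangle-\Cov(N,\chi)-\langle\kappa\1_{\{M\ge1\}}\rangle\langle\chi\rangle.
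\end{equation}
We evaluate these terms using Lemma \ref{Est}. With $G$, $\omega$ and $\kappa$ on the right sides evaluated at $\bar\rho$,
\begin{align*}
\langle\omega\1_{\{M=0\}}\rangle&=p\,(\omega+o(1)), &\langle\chi\rangle&=p\,(1-\omega+o(1)),\\
\langle\kappa\1_{\{M=1\}}\rangle&=pS\,(\kappa+o(1)), &\langle\Delta\rangle&=\bar c\,G'/G-\E R+o(1),\\
\langle\kappa\1_{\{M\ge1\}}\rangle&=(1-p)(\kappa+o(1)), &\langle\Delta\chi\rangle&=p\,\big(\bar c(1-\omega)G'/G+\bar c\Lambda\omega+o(1)\big).
\end{align*}
In particular, $\Cov(N,\chi)=p\,(\bar c\Lambda\omega+(1-\omega)\E R+o(1))$. So the right side of (\ref{key}), divided by $p$, equals
\[
\omega(\gamma-\Lambda\bar c)+\kappa\,[S-(1-\omega)(1-p)]-(1-\omega)\E R+o(1+S).
\]
By (\ref{basic}) and the bounds $\kappa\ge1.1\Lambda\beta/\theta$ and $\omega\ge2\theta$, this is at least
\[
\omega\Big(1-\frac{\Lambda\beta S}{\theta}+\kappa S\Big)-\theta+o(1+S)\ \ge\ \theta+\frac{\Lambda\beta}{5}\,S+o(1+S).
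\]
The last expression is positive for large $k$, uniformly in the field.\qed

\section{Final remarks}\label{Remarks}

Chan's proof in \cite{Chan} goes through the {\em normalized matching property}: the set of balls in a given urn, conditioned on its size, increases stochastically with that size. He establishes this when some of the other urns are conditioned to be nonempty, or to have prescribed loads. Theorem \ref{Path} gives it under arbitrary log-concave weights on the loads. In the network of Corollary \ref{Lam} for Theorem \ref{Urn}, delete the edge from urn $n$ to the root. Raising $B_n$ by $1$ then changes the flow along a path from the root to urn $n$. This path meets urn $n$ only in its last edge, so $\sigma^{-1}(n)$ gains one ball and loses none. Merging the unconstrained urns into one and taking complements, we get a positive answer to Question 17 of \cite{KN} for all interval constraints.

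\medskip
Theorem \ref{Flow} also covers models in which the balls are not independent. For instance, choose uniformly a nonnegative integer matrix with given column sums, with each entry and each row sum confined to a given interval. Then the row sums are NA. To see this, route flow from the columns through the rows to a root.

It would be interesting to go further in this direction. The law of the $\xi_{ij}$'s is a simple example of a strongly Rayleigh measure in the sense of \cite{BBL}, and we do not know whether that is all that matters.

\begin{question}
Let $X$ be a strongly Rayleigh random set, and let $T_1,\ldots,T_s$ be disjoint subsets of the ground set. Is $(|X\cap T_1|,\ldots,|X\cap T_s|)$ NA given any box?
\end{question}

Finally, our counterexample is large, and we have not tried to find the smallest one. It violates even joint negative regression dependence (JNRD), so in Pemantle's notation it separates h-NLC+ from JNRD+, and h-NLC from JNRD. It does not decide whether JNRD+ implies CNA+ for binary variables.

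\end{document}
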